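# A short proof of well-posedness for the Dirac equation with MIT boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Große and Murro proved that the Cauchy problem for the Dirac operator with MIT boundary conditions is well-posed on every globally hyperbolic spin manifold with timelike boundary. We give a short proof of the full theorem that quotes no existence or regularity theorem for partial differential equations. Uniqueness and finite propagation speed follow from the change of volume under the flow of the weighted Dirac current. Existence and smoothness follow together from one Galerkin approximation by sines and cosines.

## 1. Introduction

### The theorem

Let $(M,g)$ be a globally hyperbolic spin manifold with timelike boundary, of dimension $n+1\ge2$ and signature $(-,+,\dots,+)$. As in [1], causal curves are locally Lipschitz curves in $M$. We write $J^\pm(K)$ for the causal future and past of $K$, and $J(K)=J^+(K)\cup J^-(K)$.

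Fix a Cauchy temporal function $t$. Thus $t$ is smooth, $-\nabla t$ is future timelike, and $t\to+\infty$ (respectively $-\infty$) along future (respectively past) inextendible causal curves. Put $\Sigma_a=\{t=a\}$.

Such functions exist by [1, Theorem 1.1]. In [10], $M$ is realized as a closed domain in a globally hyperbolic manifold without boundary, and $t$ is restricted from there. That choice qualifies, because an inextendible curve in a closed subset is inextendible in the ambient manifold. We do not assume that $\nabla t$ is tangent to $\partial M$, or that $\Sigma_0$ or $\partial\Sigma_0$ is compact.

Let $S$ be the spinor bundle and $\nu$ the outward unit normal. We use the conventions of [10]: Clifford multiplication satisfies $\gamma(X)^2=-g(X,X)$, and in an orthonormal frame
$$D=i\sum_\mu g(e_\mu,e_\mu)\,\gamma(e_\mu)\nabla_{e_\mu}.$$
The symbol $\Gamma_{cc}$ denotes smooth sections with compact support disjoint from the boundary.

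**Theorem** (Große–Murro [10, Theorem 1.1]). *For all $f\in\Gamma_{cc}(S)$ and $h\in\Gamma_{cc}(S|_{\Sigma_0})$ there is exactly one smooth section $\psi$ of $S$ with*
$$D\psi=f,\qquad \psi|_{\Sigma_0}=h,\qquad(\gamma(\nu)-i)\psi|_{\partial M}=0.\tag{1}$$
*Its support lies in $J(\operatorname{supp}f\cup\operatorname{supp}h)$, and so is spatially compact. The map $(f,h)\mapsto\psi$ is continuous.*

The spaces of compactly and spatially compactly supported sections carry their usual inductive limits of $C^\infty$ topologies.

### Previous proofs

Finster and Röken [8] treated a class of stationary spacetimes. The general proof in [10] has four analytic stages:

1. Energy inequalities are derived from Stokes' theorem on truncated causal pasts and futures, whose boundaries need not be smooth.
2. A weak solution is obtained by duality from the adjoint problem.
3. The theorem of Lax and Phillips [11] is applied in Fermi coordinates to show that weak solutions are strong.
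4. The theorem of Rauch and Massey [13] gives smoothness, with corner compatibility conditions carried from one time step to the next.

Ginoux and Murro [9] extended the result to symmetric hyperbolic systems with admissible boundary conditions; see also [5]. They also pass from weak to strong to smooth solutions, using Rauch's theorem [12] for the first passage. Bär and Gehring [4] treat a class of boundary conditions that includes nonlocal ones. They regularize by the functional calculus of the Dirac operators on the slices, relying on the elliptic boundary theory of Bär and Ballmann [3]. These later papers cover problems that we do not consider.

### What is new

The contribution is the proof, which rests on two observations.

* **Uniqueness.** The Dirac current $j$ is causal and tangent to $\partial M$. For a solution with zero data, the flow of $-e^{-t}j$ therefore maps a truncated causal past into itself. But this flow expands volume wherever $\psi\ne0$. The argument needs no regularity of the boundary of the causal past.
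* **Existence.** In a frame given by linear algebra, the normal coefficient of the equation is $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$, and the boundary condition says that the second half of the spinor vanishes. We expand the first half in cosines and the second in sines. The Galerkin approximations then have a limit that is smooth up to the boundary.

This removes the adjoint problem, the weak-equals-strong theorem, the Rauch–Massey theorem and the corner compatibility conditions, and no elliptic theory replaces them. The analytic tools are ordinary differential equations, Fourier series, Gronwall's inequality, basic facts on Sobolev spaces, Borel's lemma and the closed graph theorem. Section 6 covers the more general boundary conditions of [10, Remark 1.2].

Several ingredients are classical. For Galerkin's method see [7, Chapter 7]. The choice of sines and cosines is the method of images. Estimating tangential derivatives first and recovering normal ones from the equation is standard for noncharacteristic problems, as in [13]. So is the use of Borel's lemma to remove initial data. The flow lines of $j$ are the Bohmian trajectories [14], and Eckstein and Miller [6] used transport along them to prove causal propagation in Minkowski space. The functional-analytic argument for continuity follows [2].

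## 2. Standard facts

### Spinors

The bundle $S$ carries a parallel, nondegenerate, indefinite Hermitian form $\langle\cdot,\cdot\rangle$, which we take antilinear in the first slot. Every $\gamma(X)$ is symmetric for it, and $\langle\cdot,\gamma(X)\cdot\rangle$ is positive definite when $X$ is future timelike. (The positive product used in [10] is $\langle\cdot,\gamma(e_0)\cdot\rangle$, with $e_0$ the future unit normal to the slices.)

If $X$ is a unit spacelike vector, then $\gamma(X)^2=-1$, so the fibre is the sum of the $\pm i$-eigenspaces of $\gamma(X)$. Moreover,
$$\langle\phi,\gamma(X)\phi'\rangle=0\quad\text{if $\phi,\phi'$ lie in the same eigenspace.}\tag{2}$$
Indeed, this number equals $\pm i\langle\phi,\phi'\rangle$, and by symmetry it also equals $\mp i\langle\phi,\phi'\rangle$.

Call a section over an open subset of $M$ *admissible* if it is smooth and satisfies $\gamma(\nu)\psi=i\psi$ at the points of $\partial M$ in its domain.

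Reversing the time orientation and the signs of $t$ and $\langle\cdot,\cdot\rangle$ preserves all our assumptions. It changes neither $D$ nor the boundary condition. Every statement below therefore has a time-reversed version.

### Causality

For $a<t(p)$ put
$$P_a(p)=J^-(p)\cap\{t\ge a\}.$$
We need two facts about a compact set $K\subset M$.

**(C1)** The sets $J^+(K)\cap\{t\le a\}$ and $J^-(K)\cap\{t\ge a\}$ are compact. In particular, $J^\pm(K)$ are closed.

**(C2)** If $U\supset K$ is open, there is $\varepsilon>0$ such that $P_a(p)\subset U$ whenever $p\in K$ and $0<t(p)-a<\varepsilon$.

We recall the usual proofs. Fix an auxiliary Riemannian metric for which closed bounded sets are compact. Over any compact set, causal vectors satisfy
$$|X|\le C\,|dt(X)|.\tag{3}$$
A causal curve from $K$ that leaves $U$ travels a definite length inside a fixed compact neighbourhood of $K$. By (3), $t$ changes along it by a definite amount. This proves (C2).

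For (C1), take future causal curves $c_k:[0,\ell_k]\to\{t\le a\}$ starting in $K$ and parametrized by arclength. By Arzelà–Ascoli we may assume that $\ell_k\to\ell\in[0,\infty]$ and that $c_k$ converges locally uniformly to a curve $c$. The limit is causal, or a point if $\ell=0$ (the limit curve theorem, see [1, §2.3]).

Suppose $\ell=\infty$. Since $t\le a$ along $c$, the curve $c$ is extendible and so stays in a compact set. Applying (3) to $c_k|_{[0,s]}$ for large $k$ gives $s\le C(a-\min_Kt)$ for every $s$, which is absurd. So $\ell<\infty$, and the endpoints $c_k(\ell_k)$ converge to $c(\ell)\in J^+(K)\cap\{t\le a\}$. The past case is symmetric.

## 3. Uniqueness

**Lemma 1.** *Let $\psi$ be admissible on a neighbourhood of $P=P_a(p)$. If $D\psi=0$ on $P$ and $\psi=0$ on $P\cap\Sigma_a$, then $\psi(p)=0$.*

*Proof.* Define the real vector field $j$ by
$$g(j,X)=-\langle\psi,\gamma(X)\psi\rangle .$$
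Where $\psi\neq0$, we have $g(j,X)<0$ for all future timelike $X$. There $j$ is future causal and $dt(j)>0$. By (2), $j$ is tangent to $\partial M$. Since $\gamma$ and $\langle\cdot,\cdot\rangle$ are parallel, $\operatorname{div}j=2\operatorname{Re}\langle\psi,iD\psi\rangle$. Hence $Y=-e^{-t}j$ satisfies
$$\operatorname{div}Y=e^{-t}\,dt(j)\ge0\quad\text{on }P.$$

Because $Y$ is smooth and tangent to $\partial M$, its flow $\Phi_s$ is defined near the compact set $P$ for small $|s|$. A nonconstant forward orbit starting in $P$ is a past-directed causal curve, so it stays in $J^-(p)$. It cannot reach $P\cap\Sigma_a$, where $Y=0$. Thus $\Phi_s(P)\subset P$ for small $s\ge0$, and
$$0\ \ge\ \frac{d}{ds}\Big|_{s=0}\operatorname{vol}\Phi_s(P)=\int_P\operatorname{div}Y\,d\mathrm{vol}=\int_Pe^{-t}\,dt(j)\,d\mathrm{vol}.$$
The first equality comes from the change of variables formula and holds for any compact set.

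It follows that $\psi=0$ on the interior of $P$. Finally, $p$ lies in the closure of that interior. To see this, take short coordinate segments from $p$ in an open set of past timelike directions, pointing into $M$ if $p\in\partial M$. ∎

## 4. Local existence

Let $Q=(\mathbb R/2\pi\mathbb Z)^{n-1}\times[0,\pi]$, with coordinates $(y,x)$, and let $Z=[t_0,t_1]\times Q$. The derivatives $\partial_0=\partial_t$ and $\partial_\mu=\partial_{y_\mu}$, $1\le\mu\le n-1$, are called *tangential*. The symbol $\partial^\alpha$ always denotes a product of these.

On functions $u=(v,w):Z\to\mathbb C^m\oplus\mathbb C^m$ consider
$$L=A\partial_x+T,\qquad A=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad T=\sum_{\mu=0}^{n-1}A_\mu\partial_\mu+B.\tag{4}$$
Here $A_\mu$ and $B$ are smooth matrix functions on $Z$, the $A_\mu$ are Hermitian, and $A_0$ is positive definite.

**Lemma 2.** *Let $F\in C^\infty(Z,\mathbb C^{2m})$ vanish near $t=t_0$. There is $u=(v,w)\in C^\infty(Z,\mathbb C^{2m})$ with $Lu=F$ and $w|_{x=0}=0$, which vanishes on every set $\{t\le a\}$ on which $F$ vanishes.*

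*Proof.* **Approximation.** Write $(\cdot,\cdot)$ for the inner product of $L^2(Q,\mathbb C^{2m})$. Let $E_N$ be the span of the functions
$$e^{ik\cdot y}\,(\xi\cos lx,\ \eta\sin lx),\qquad k\in\mathbb Z^{n-1},\ |k|\le N,\quad l=0,\dots,N,\quad \xi,\eta\in\mathbb C^m,$$
and let $\Pi_N$ be the orthogonal projection onto $E_N$. These spaces increase and have dense union. Their elements satisfy $w=0$ at $x=0,\pi$. The operator $A\partial_x$ preserves $E_N$, and $\Pi_N$ commutes with tangential derivatives.

Define $u_N:[t_0,t_1]\to E_N$ by
$$\Pi_N(Lu_N-F)=0,\qquad u_N(t_0)=0.\tag{5}$$
This is a linear ordinary differential equation whose leading coefficient $\Pi_NA_0$ is positive definite on $E_N$. It has a unique smooth solution, which vanishes for as long as $F$ does. In particular, all derivatives of $u_N$ vanish at $t_0$.

**Estimate.** For smooth $z:[t_0,t_1]\to E_N$, integration by parts gives
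$$\frac d{dt}(z,A_0z)=2\operatorname{Re}(z,Lz)+(z,Rz),\qquad R=\sum_\mu(\partial_\mu A_\mu)-B-B^*.\tag{6}$$
There is no boundary term, since $z^*Az=0$ at $x=0,\pi$.

Take $z=\partial^\alpha u_N$, which has values in $E_N$. Applying $\partial^\alpha$ to (5) and pairing with $z$ gives
$$(z,Lz)=\big(z,\ \partial^\alpha F+[L,\partial^\alpha]u_N\big).$$
Because $A$ is constant, $[L,\partial^\alpha]=[T,\partial^\alpha]$. This operator contains only tangential derivatives, of order at most $|\alpha|$. By (6) and the positivity of $A_0$, the energy
$$\mathcal E_k(t)=\sum_{|\alpha|\le k}(\partial^\alpha u_N,A_0\,\partial^\alpha u_N)$$
satisfies $\mathcal E_k'\le C_k(1+\mathcal E_k)$ and $\mathcal E_k(t_0)=0$, with $C_k$ independent of $N$. By Gronwall's inequality, each $\partial^\alpha u_N$ is bounded in $L^2(Z)$ as $N\to\infty$.

**Limit.** Since $A\partial_x$ preserves $E_N$, equation (5) reads
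$$A\partial_xu_N=\Pi_N(F-Tu_N).$$
So $u_N$ is bounded in $H^1(Z)$, and a subsequence converges weakly in $H^1(Z)$ to some $u=(v,w)$. The limit vanishes for as long as $F$ does. It satisfies $w|_{x=0}=0$ by continuity of the trace, and $\partial^\alpha u\in L^2(Z)$ for every $\alpha$ by the estimate.

For fixed $N'$ and all $N\ge N'$ we have $\Pi_{N'}(Lu_N-F)=0$. Hence $\Pi_{N'}(Lu-F)=0$ for all $N'$, and so $Lu=F$.

**Smoothness.** Since $A^2=I$, we have $\partial_xu=A(F-Tu)$. Apply $\partial_x^l\partial^\alpha$ to this identity, in the sense of distributions in the interior of $Z$. Each term on the right contains at most $l$ derivatives of $u$ in $x$. By induction on $l$, we get $\partial_x^l\partial^\alpha u\in L^2(Z)$ for all $l$ and $\alpha$. By Sobolev embedding, $u$ is smooth up to the boundary of $Z$. ∎

**Lemma 3.** *Every $p\in M$ has an open neighbourhood $U$ with the following property. For any $a\in\mathbb R$ and any smooth section $f$ of $S$ vanishing on $\{t\le a\}$, there is an admissible $\psi$ on $U$ with $D\psi=f$ and with $\psi=0$ on $U\cap\{t\le a\}$.*

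*Proof.* Choose a function $x$ near $p$ with spacelike gradient. If $p\in\partial M$, take a boundary defining function $x\ge0$. Otherwise arrange that $x(p)=1$. Since $dt$ and $dx$ are independent, we can complete them to coordinates $(t,y,x)$. These identify a small neighbourhood $O$ of $p$ with a relatively open subset of some $Z$, on which $t_0<t<t_1$ and $x<\pi$. In $O$, the boundary $\partial M$ is given by $x=0$.

Let $S_\pm$ be the $\pm i$-eigenbundles of $\gamma(-\nabla x/|\nabla x|)$ over $O$. The boundary condition says that $\psi\in S_+$ at $x=0$. For a real covector $\xi$, define the Hermitian form
$$b_\xi(\phi,\phi')=-\langle\phi,\gamma(\xi^\sharp)\phi'\rangle .$$
The form $b_{dx}$ is nondegenerate, and by (2) it vanishes on $S_+$ and on $S_-$. It therefore pairs $S_+$ and $S_-$ perfectly. Shrinking $O$, choose a frame $s_1,\dots,s_m$ of $S_+$, and let $s_{m+1},\dots,s_{2m}$ be the dual frame of $S_-$. In this frame $b_{dx}$ has the matrix $A$.

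Write $\psi=\sum_lu_ls_l$ with $u=(v,w)$, and define
$$(Lu)_k=\langle s_k,iD\psi\rangle .$$
The principal symbol of $iD$ is $\xi\mapsto-\gamma(\xi^\sharp)$. So the coefficients of $\partial_t,\partial_{y_\mu},\partial_x$ in $L$ are the matrices of $b_{dt},b_{dy_\mu},b_{dx}$. All are Hermitian, the first is positive definite, and the last is $A$. Thus $L$ has the form (4) on $O$, and the boundary condition is $w|_{x=0}=0$.

Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighbourhood $U$ of $p$. Replace $A_\mu$ by $\chi A_\mu+(1-\chi)A_\mu(p)$, and $B$ by $\chi B$. This gives an operator of the form (4) on all of $Z$ that agrees with $L$ on $U$. Apply Lemma 2 with $F_k=\chi\langle s_k,if\rangle$, and restrict the solution to $U$. ∎

## 5. Global solutions

In the next lemma the source may meet the boundary. This lets us advance in time with sources that vanish in the past, so that no compatibility conditions arise.

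**Lemma 4.** *For every smooth compactly supported section $f$ there are admissible sections $G^\pm f$ on $M$ with $DG^\pm f=f$ and $\operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f)$.*

*Proof.* By time reversal it suffices to construct $G^+f$. Put $W=J^+(\operatorname{supp}f)$ and $W_a=W\cap\{t\ge a\}$.

*Claim. For each $b\in\mathbb R$ there is $\delta>0$ with the following property. If $a\le b$ and $r$ is a smooth section supported in $W_a$, then there is an admissible $\phi$ on $M$, supported in $W_a$, such that $r-D\phi$ is supported in $W_{a+\delta}$.*

By (C1), we can cover $W\cap\{t\le b+1\}$ by finitely many open sets $U_k'$, each relatively compact in a set $U_k$ from Lemma 3. By (C2), there is $\delta\in(0,1/3)$, independent of $a$, such that
$$P_a(p)\subset U_k\quad\text{whenever }p\in U_k'\text{ and }a<t(p)<a+3\delta .$$
Let $\psi_k$ be the solution of $D\psi_k=r$ on $U_k$ given by Lemma 3. It vanishes for $t\le a$. In the region $t<a+3\delta$, Lemma 1 shows that:

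* $\psi_k=\psi_l$ on $U_k'\cap U_l'$;
* $\psi_k=0$ on $U_k'\setminus W$, because $J^-(p)$ misses $W$ when $p\notin W$.

So the sections $\psi_k|_{U_k'}$ and the zero section on $M\setminus W$ fit together on $\{t<a+3\delta\}$. They define an admissible solution there, with source $r$ and support in $W_a$. Multiply it by a smooth function of $t$ that equals $1$ for $t\le a+\delta$ and $0$ for $t\ge a+2\delta$, and extend by zero. This gives $\phi$ and proves the claim.

Start with $r_0=f$, which is supported in some $W_{a_0}$, and apply the claim repeatedly, setting $r_{k+1}=r_k-D\phi_k$. Then $r_k$ and $\phi_k$ are supported in $W_{a_k}$. We can arrange that $a_k\to\infty$, because a fixed step size is available until $a_k$ exceeds any given $b$. Hence $G^+f=\sum_k\phi_k$ is a locally finite sum, and it has the required properties. ∎

### Proof of the Theorem

Let $K=\operatorname{supp}f\cup\operatorname{supp}h$.

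**Existence.** The compact set $K\cap\Sigma_0$ has a product neighbourhood $(-\varepsilon,\varepsilon)\times\Omega$ disjoint from $\partial M$, with first coordinate $t$. Identify the fibres of $S$ along the $t$-lines by parallel transport. Since $\gamma(\nabla t)$ is invertible, the equation $D\psi=f$ there takes the form
$$\partial_t\psi=H(t)\psi+\tilde f,$$
where $H(t)$ differentiates only along $\Omega$. Its formal solution $\sum_k h_kt^k/k!$ is given by
$$h_0=h,\qquad h_{k+1}=\sum_{l=0}^k\binom kl(\partial_t^lH)(0)\,h_{k-l}+\partial_t^k\tilde f|_{t=0}.$$
All $h_k$ are supported in $K\cap\Sigma_0$. By Borel's lemma there is a smooth section $\psi_0$, compactly supported in the product neighbourhood, with $\partial_t^k\psi_0|_{t=0}=h_k$ for all $k$.

The error $r=f-D\psi_0$ vanishes to infinite order along $\Sigma_0$. Hence $r=r_++r_-$, where $r_\pm$ is smooth and compactly supported in $\{\pm t\ge0\}$. Put
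$$\psi=\psi_0+G^+r_++G^-r_- .$$
This section is admissible and satisfies $D\psi=f$. The section $G^\pm r_\pm$ vanishes on $\{\pm t<0\}$, hence on $\Sigma_0$ by continuity. So $\psi|_{\Sigma_0}=h$.

**Support and uniqueness.** Let $\psi$ be any smooth solution of (1), and let $p\notin J(K)$. If $t(p)>0$, then $P_0(p)$ misses $K$, so $\psi(p)=0$ by Lemma 1. The case $t(p)<0$ follows by time reversal. If $t(p)=0$, then $\psi(p)=h(p)=0$. Since $J(K)$ is closed, $\operatorname{supp}\psi\subset J(K)$. Applying this to the difference of two solutions, for which $K=\emptyset$, gives uniqueness.

**Continuity.** Fix a compact set $K'\subset M\setminus\partial M$. The data supported in $K'$ form a Fréchet space in the $C^\infty$ topology, as do the sections supported in $J(K')$. The solution map between these spaces is linear. Its graph is closed, because the three equations (1) pass to $C^\infty$ limits and solutions are unique. By the closed graph theorem, the map is continuous. Since $K'$ is arbitrary, the solution map is continuous on the inductive limit. ∎

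## 6. Other local boundary conditions

Remark 1.2 of [10] also allows boundary conditions $\psi|_{\partial M}\in V$, for certain smooth subbundles $V\subset S|_{\partial M}$. Let $V^\dagger$ be the orthogonal space of $V$ for the nondegenerate form $\langle\cdot,\gamma(\nu)\cdot\rangle$. The assumption is that $\langle\phi,\gamma(\nu)\phi\rangle=0$ for all $\phi\in V$ and for all $\phi\in V^\dagger$.

**Corollary.** *The Theorem holds for every such boundary condition.*

*Proof.* Polarization gives $V\subset V^\dagger\subset V^{\dagger\dagger}=V$. So $V=V^\dagger$, and $V$ has half the rank of $S$.

The specific form of the MIT condition was used twice. In Lemma 1 it made $j$ tangent to $\partial M$, which now holds by assumption. In Lemma 3 it gave the boundary condition the form $w=0$.

In the frame of Lemma 3, $V$ is a smooth family of $m$-dimensional subspaces $V(t,y)\subset\mathbb C^{2m}$ with $AV\perp V$ for the standard inner product. Choose locally a smooth orthonormal basis $v_1,\dots,v_m$ of $V(t,y)$, and extend it independently of $x$. Since $A=A^*=A^{-1}$, the vectors
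$$v_1,\dots,v_m,\ Av_1,\dots,Av_m$$
form a frame in which $b_{dx}$ again has the matrix $A$. In this frame the boundary condition is $w|_{x=0}=0$. The rest of the proof is unchanged. ∎

## References

[1] L. Aké, J. L. Flores, M. Sánchez, *Structure of globally hyperbolic spacetimes-with-timelike-boundary*, Rev. Mat. Iberoam. 37 (2021); arXiv:1808.04412.

[2] C. Bär, *Green-hyperbolic operators on globally hyperbolic spacetimes*, Comm. Math. Phys. 333 (2015), 1585–1615.

[3] C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surveys in Differential Geometry XVII (2012), 1–78.

[4] C. Bär, P. Gehring, *The Cauchy problem for Lorentzian Dirac operators under non-local boundary conditions*, arXiv:2210.15052.

[5] N. Drago, N. Ginoux, S. Murro, *Møller operators and Hadamard states for Dirac fields with MIT boundary conditions*, Doc. Math. 27 (2022); arXiv:2109.01375.

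[6] M. Eckstein, T. Miller, *Causal evolution of wave packets*, arXiv:1610.00764.

[7] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[8] F. Finster, C. Röken, *Self-adjointness of the Dirac Hamiltonian for a class of non-uniformly elliptic boundary value problems*, Ann. Math. Sci. Appl. 1 (2016); arXiv:1512.00761.

[9] N. Ginoux, S. Murro, *On the Cauchy problem for Friedrichs systems on globally hyperbolic manifolds with timelike boundary*, arXiv:2007.02544.

[10] N. Große, S. Murro, *The well-posedness of the Cauchy problem for the Dirac operator on globally hyperbolic manifolds with timelike boundary*, Doc. Math. 25 (2020), 737–765; arXiv:1806.06544.

[11] P. D. Lax, R. S. Phillips, *Local boundary conditions for dissipative symmetric linear differential operators*, Comm. Pure Appl. Math. 13 (1960), 427–455.

[12] J. Rauch, *Symmetric positive systems with boundary characteristic of constant multiplicity*, Trans. Amer. Math. Soc. 291 (1985), 167–187.

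[13] J. B. Rauch, F. J. Massey, *Differentiability of solutions to hyperbolic initial-boundary value problems*, Trans. Amer. Math. Soc. 189 (1974), 303–318.

[14] S. Teufel, R. Tumulka, *Simple proof for global existence of Bohmian trajectories*, Comm. Math. Phys. 258 (2005), 349–365.
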